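\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb, amsmath, amsthm}
\usepackage{mathrsfs}
\usepackage{hyperref}
\usepackage{fullpage}

\title[A short proof of the discrete Stein--Wainger bound]
{A short proof of $\ell^p$ bounds for discrete maximally modulated singular integrals of Stein--Wainger type}
\author{Claude}
\date{Autonomous unpublished manuscript}


\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}

\theoremstyle{plain}
\newtheorem{mthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Krause and Roos that the discrete Stein--Wainger operator
with phases $\lambda|y|^{2d}$ is bounded on $\ell^p(\Z^n)$ for all $p\in(1,\infty)$.
The argument takes place in physical space and uses no multiplier approximations and no Ionescu--Wainger theory.
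It relies on Weyl's inequality in one variable and the classical $\ell^r$-valued inequality for singular integrals.
\end{abstract}

\maketitle

\section{Introduction}
Fix integers $n,d\ge 1$ and a Calder\'on--Zygmund kernel $K$, that is, a $C^1$ function on $\R^n\setminus\{0\}$ with
\begin{equation}\label{eqn:CZ}
\sup_{y\neq 0}\big(|y|^n|K(y)|+|y|^{n+1}|\nabla K(y)|\big)+\sup_{0<a<b}\Big|\int_{a<|y|<b}K(y)\,dy\Big|<\infty .
\end{equation}
With $e(t)=e^{2\pi i t}$, the discrete counterpart of the operator of Stein and Wainger \cite{SW01} is
\[
\mathscr{C} f(x) = \sup_{\lambda\in\R}\Big|\sum_{y\in\Z^n\setminus\{0\}} f(x-y) e(\lambda |y|^{2d}) K(y)\Big|,\quad (x\in\Z^n).
\]
The purpose of this note is to give a simple proof of the main theorem of \cite{KR2}.

\begin{mthm}[Krause--Roos]\label{thm:main}
For every $p\in(1,\infty)$ and every $f\in\ell^p(\Z^n)$,
\[ \|\mathscr{C}f\|_{\ell^p(\Z^n)} \le C \|f\|_{\ell^p(\Z^n)}, \]
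where $C$ is a finite constant determined by $p,d,n$ and $K$.
\end{mthm}

Apart from interpolation, the Hardy--Littlewood maximal theorem and Dirichlet's approximation theorem,
we quote two classical facts, Propositions \ref{prop:weyl} and \ref{prop:vv}.
Neither involves a supremum over modulations. Everything else is proved here.

The central difficulty is to sum over many scales when $\lambda$ is a rational $a/q$ that varies with $x$,
and to gain a power of $q$ in doing so. Our observation is that
\[ \sum_{y\neq x} f(y)\,e(\tfrac aq|x-y|^{2d})K(x-y) \]
is an \emph{unmodulated} singular integral of the function $f(y)e(\frac aq|v-y|^{2d})$, where $v$ is the residue of $x$ modulo $q$.
We average these functions over cubes and regard them as one vector indexed by $(a/q,v)$.
A Hausdorff--Young inequality shows that for large $r$ this vector lies in $L^p(\ell^r)$, with a bound independent of the size of $q$.
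Vector-valued Calder\'on--Zygmund theory then handles all scales at once.
Since each $x$ uses only one of the $q^n$ residues $v$, we gain a factor $q^{-n/r}$.

\subsection{Historical remarks and related work}
The subject of discrete analogues begins with Bourgain's polynomial ergodic theorems \cite{Bou89}.
The question of bounding $\mathscr C$ is due to Pierce. After partial results by Krause and Lacey \cite{KL17},
Krause and Roos settled the case $p=2$ in \cite{KR1} and the full range in \cite{KR2}.
They approximate the Fourier multipliers by the circle method. The resulting multi-frequency operators are estimated using
a maximal inequality for complete exponential sums, a Rademacher--Menshov inequality, transference,
the real-variable theorem of \cite{SW01}, and the Ionescu--Wainger multiplier theorem \cite{IW06}.
Krause \cite{Kra} extended the result to all polynomials of bounded degree without linear terms, and Chen and Wan \cite{CW} proved variational estimates.
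Both papers retain the multiplier approximations. We use none of these tools, and we do not treat those extensions.
Langowski, Mirek and Szarek \cite{LMS} have recently used $TT^*$ methods in place of Plancherel's theorem in a different problem, the $\ell^2$ case of Bourgain's maximal theorem.

Several of our steps have precedents.
The height in \S\ref{sec:reduction} is essentially the coefficient norm of \cite{Kra}, where the scales are grouped in the same way.
Section \ref{sec:TTstar} follows the $TT^*$ argument of \cite{SW01}; discrete versions appear in \cite{KR1,Kra},
and the use of the coefficient of $z_1^{2d-1}$ comes from \cite[\S4]{KR1}.
Freezing the arithmetic variable by periodicity goes back to Bourgain and occurs in \cite[Lemma 4.4]{KR2}.
There it is done with a common multiple of all denominators, which is exponentially large, whereas here each fraction keeps its own period.
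Lemma \ref{lem:HY} is a large sieve inequality, proved by the usual duality method; compare the large sieve for polynomial phases in \cite[\S3]{MRTTZ}.
To our knowledge, its combination with the vector-valued inequality in \S\ref{sec:main} is new.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
Put $D=2d$ and $P(y)=|y|^{D}$, a polynomial with integer coefficients.
The distance from $t\in\R$ to the nearest integer is $\|t\|$, and $[q]=\{0,\dots,q-1\}$.
Constants implied by $\lesssim$ and $O(\cdot)$ may depend on $d,n,K$ and on the Lebesgue exponents, but on nothing else.
The Hardy--Littlewood maximal operator on $\Z^n$ is denoted by $M$.

\subsection{Exponential sum estimates}
We use Weyl's inequality in the following inverse form.

\begin{prop}\label{prop:weyl}
There is $\delta_0=\delta_0(D)>0$ with the following property.
Let $R,B\ge1$, let $I\subset[-2R,2R]$ be an interval of integers and let $\theta_0,\dots,\theta_D\in\R$. Then either
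\[ \Big|\sum_{t\in I}e(\theta_0+\theta_1t+\dots+\theta_Dt^D)\Big|\lesssim B^{-\delta_0}R, \]
or there is an integer $1\le k\le B$ with $\|k\theta_l\|\le BR^{-l}$ for all $1\le l\le D$.
\end{prop}

This is \cite[Proposition 4.3]{GT12} after a change of basis.
Indeed, suppose that the sum exceeds $\eta R$, so that $|I|\ge\eta R$, and let $t_0=\min I-1$.
That result gives $1\le k_0\lesssim\eta^{-O(1)}$ with $\|k_0\beta_i\|\lesssim\eta^{-O(1)}R^{-i}$ for $1\le i\le D$,
where $\beta_i$ are the coefficients of the phase in the basis $\binom{t-t_0}{i}$.
The coefficient of $t^l$ in $D!\binom{t-t_0}{i}$ is an integer of size $O(R^{i-l})$, so one can take $k=D!\,k_0$.

Both halves of the proof rest on the following consequence.

\begin{lem}\label{lem:corr}
There is $\delta=\delta(d,n)\in(0,\frac13]$ with the following property.
Let $R,B\ge1$, $\lambda,\lambda'\in\R$ and $h\in\Z^n$. Let $\varphi:\Z^n\to\C$ be supported in $[-2R,2R]^n$
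and have total variation $O(1)$ on every line parallel to a coordinate axis. Then either
\begin{equation}\label{eqn:small}
\Big|\sum_{z\in\Z^n}\varphi(z)\,e\big(\lambda P(z+h)-\lambda'P(z)\big)\Big|\lesssim B^{-\delta}R^n,
\end{equation}
or there is an integer $1\le k\le B$ with
\begin{equation}\label{eqn:struct}
\|k(\lambda-\lambda')\|\le BR^{-D}\quad\text{and}\quad \|k\lambda h_i\|\le BR^{1-D}\quad(1\le i\le n).
\end{equation}
\end{lem}

\begin{proof}
Let $B_0=(B/D)^{1/n}$. We may assume $B_0\ge 1$, since \eqref{eqn:small} is trivial otherwise.
As a polynomial in $z_i$, the phase is
\[ (\lambda-\lambda')z_i^D+D\lambda h_iz_i^{D-1}+\text{terms of lower degree}, \]
and the two displayed coefficients do not depend on the other variables.
Suppose that for each $i$ there is $1\le k_i\le B_0$ with $\|k_i(\lambda-\lambda')\|\le B_0R^{-D}$ and $\|k_iD\lambda h_i\|\le B_0R^{1-D}$.
Then \eqref{eqn:struct} holds with $k=Dk_1\cdots k_n$.
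If for some $i$ there is no such $k_i$, then Proposition \ref{prop:weyl} and summation by parts bound the sum along each line in the $i$th direction by $O(B_0^{-\delta_0}R)$.
Adding up $O(R^{n-1})$ lines gives \eqref{eqn:small} with $\delta=\min(\delta_0/n,1/3)$.
\end{proof}

\subsection{Singular integrals}
Choose a smooth function $\phi$ on $\R^n$ with $\mathbf 1_{|y|\le1}\le\phi(y)\le\mathbf 1_{|y|\le 2}$ and let
$K_j(y)=(\phi(2^{-j}y)-\phi(2^{1-j}y))K(y)$ for $j\ge0$, with $K_j(0)=0$.
Then $K=\sum_{j\ge0}K_j$ on $\Z^n\setminus\{0\}$, and
\begin{equation}\label{eqn:Kj}
\operatorname{supp}K_j\subset\{|y|\le2^{j+1}\},\qquad |K_j|\lesssim2^{-jn},\qquad|\nabla K_j|\lesssim2^{-j(n+1)}.
\end{equation}
The operators
\[ T_{j,\lambda}f(x)=\sum_{y\in\Z^n}f(y)\,e(\lambda P(x-y))K_j(x-y) \]
are $1$-periodic in $\lambda$ and satisfy the pointwise bounds
\begin{equation}\label{eqn:triv}
|T_{j,\lambda}f|\lesssim Mf,\qquad |T_{j,\lambda}f-T_{j,\lambda'}f|\lesssim2^{Dj}|\lambda-\lambda'|\,Mf.
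\end{equation}
For a function $g$ on $\R^n$, define the real-variable maximal singular integral
\[ Sg(t)=\sup_{J}\Big|\sum_{j\in J}\int_{\R^n}K_j(t-u)g(u)\,du\Big|,\quad(t\in\R^n), \]
where $J$ runs over the finite intervals of non-negative integers.

\begin{prop}\label{prop:vv}
Let $p,r\in(1,\infty)$. For every finite family $(g_\nu)$ in $L^p(\R^n)$,
\[ \Big\|\Big(\sum_\nu|Sg_\nu|^r\Big)^{1/r}\Big\|_{L^p(\R^n)}\lesssim\Big\|\Big(\sum_\nu|g_\nu|^r\Big)^{1/r}\Big\|_{L^p(\R^n)}, \]
with a constant that does not depend on the size of the family.
\end{prop}

This is textbook material, see \cite[Chapter 5]{Gra}.
Under \eqref{eqn:CZ}, Cotlar's inequality dominates $Sg$ by the maximal functions of $g$ and of a singular integral of $g$ with kernel $K$.
The $L^p(\ell^r)$ bounds for singular integrals and for the maximal function are due to Benedek, Calder\'on and Panzone \cite{BCP} and to Fefferman and Stein \cite{FS}, respectively.

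\section{Reduction to rational parameters}\label{sec:reduction}
Define the \emph{height} of $\lambda\in\R$ at scale $j\ge0$ by
\[ H_j(\lambda)=\min_{q\ge1}\max\big(q,\,2^{Dj}\|q\lambda\|\big), \]
the minimum being taken over integers. The height is non-decreasing in $j$, and $1\le H_j(\lambda)\le2^{Dj}$. For integers $s\ge0$ let
\[ \mathcal A_s=\{\tfrac aq\in[0,1)\,:\,(a,q)=1,\ 2^s\le q<2^{s+1}\} \]
and consider the two maximal operators
\[ \mathscr M_sf=\sup_{(j,\lambda)\,:\,H_j(\lambda)\ge2^s}|T_{j,\lambda}f|,\qquad
\mathscr R_sf=\max_{\alpha\in\mathcal A_s}\,\sup_{J\subset[3s,\infty)}\Big|\sum_{j\in J}T_{j,\alpha}f\Big|, \]
where $J$ again runs over finite intervals of integers.
The first involves only one scale at each point, and the second involves only rational parameters.

\begin{prop}\label{prop:single}
For each $p\in(1,\infty)$ there is $\gamma>0$ such that for all $s\ge0$,
\[ \|\mathscr M_sf\|_{\ell^p(\Z^n)}\lesssim2^{-\gamma s}\|f\|_{\ell^p(\Z^n)}. \]
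\end{prop}

\begin{prop}\label{prop:rational}
For each $p\in(1,\infty)$ there is $\gamma>0$ such that for all $s\ge0$,
\[ \|\mathscr R_sf\|_{\ell^p(\Z^n)}\lesssim2^{-\gamma s}\|f\|_{\ell^p(\Z^n)}. \]
\end{prop}

These are proved in \S\ref{sec:TTstar} and \S\ref{sec:main}, respectively.

\begin{proof}[Proof of Theorem \ref{thm:main}]
By H\"older's inequality, the series defining $\mathscr Cf$ converges absolutely for $f\in\ell^p(\Z^n)$.
In view of the two propositions, it is therefore enough to show that
\begin{equation}\label{eqn:pointwise}
\Big|\sum_{j=0}^{j_1}T_{j,\lambda}f\Big|\lesssim\sum_{s\ge0}\big((s+1)\mathscr M_sf+\mathscr R_sf+2^{-s}Mf\big)
\end{equation}
uniformly in $\lambda\in\R$ and $j_1\ge0$. Partition $\{0,\dots,j_1\}$ into the intervals
\[ J_s=\{0\le j\le j_1\,:\,2^s\le H_j(\lambda)<2^{s+1}\}. \]
Suppose that $J_s$ is non-empty, let $b=\max J_s$, and put $J_s'=\{j\in J_s:3s\le j<b-s\}$.
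There are at most $4s+1$ scales in $J_s\setminus J_s'$, and each contributes at most $\mathscr M_sf$.

It remains to treat $J_s'$, which we may assume to be non-empty. Since $H_b(\lambda)<2^{s+1}$, there are integers $a,q$ with
\[ 1\le q<2^{s+1},\qquad|q\lambda-a|<2^{s+1-Db}. \]
Cancelling a common factor preserves these inequalities, so we may take $(a,q)=1$.
For $j\in J_s'$ we have $2^{Dj}\|q\lambda\|<2^{s+1-D(s+1)}<1$, and so $H_j(\lambda)\ge2^s$ forces $q\ge2^s$.
Thus $a/q\in\mathcal A_s$ modulo $1$, and $|\lambda-a/q|<2^{1-Db}$. Now \eqref{eqn:triv} gives
\[ \Big|\sum_{j\in J_s'}T_{j,\lambda}f\Big|\lesssim\Big|\sum_{j\in J'_s}T_{j,a/q}f\Big|+\sum_{j<b-s}2^{D(j-b)}Mf\lesssim\mathscr R_sf+2^{-s}Mf, \]
which proves \eqref{eqn:pointwise}.
\end{proof}

\begin{remark}
A sharp truncation to $0<|y|\le R$ differs by $O(Mf)$ from one of the partial sums in \eqref{eqn:pointwise}.
Hence the proof also bounds the maximally truncated version of $\mathscr C$, a result contained in \cite{Kra}.
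\end{remark}

\section{Main argument: Proof of Proposition \ref{prop:rational}}\label{sec:main}
Fix $s\ge0$ and put $N=2^s$ and $L=2N^2$. Let $\mathcal V$ be the set of pairs $\nu=(\alpha,v)$ with $\alpha=a/q\in\mathcal A_s$ and $v\in[q]^n$,
so that $|\mathcal V|\le(2N)^{n+2}$. For such a pair define
\[ w_{\nu}(y)=w_{\alpha,v}(y)=e(\alpha P(v-y)),\quad(y\in\Z^n). \]
This formula makes sense for all $v\in\Z^n$ and depends only on $v$ modulo $q$. In particular, translations by $\Z^n$ permute the functions $w_\nu$.
They obey a Hausdorff--Young inequality that is uniform in $s$.

\begin{lem}\label{lem:HY}
For each $p\in(1,\infty)$ there is $r=r(p,d,n)\in[p,\infty)$ such that for every integer translate $I$ of $[L]^n$ and every $f:I\to\C$,
\[ \Big(\sum_{\nu\in\mathcal V}\Big|L^{-n}\sum_{y\in I}f(y)w_\nu(y)\Big|^r\Big)^{1/r}\lesssim\Big(L^{-n}\sum_{y\in I}|f(y)|^p\Big)^{1/p}. \]
\end{lem}

\begin{proof}
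After a translation we have $I=[L]^n$. Give $I$ the uniform probability measure and set $Uf(\nu)=L^{-n}\sum_{y\in I}f(y)w_\nu(y)$.
For $\nu=(\alpha,v)$ and $\nu'=(\alpha',v')$, with $\alpha=a/q$ and $\alpha'=a'/q'$, the corresponding entry of the Hermitian matrix $UU^*$ is
\[ \Gamma(\nu,\nu')=L^{-n}\sum_{z\in v'-I}e\big(\alpha P(z+v-v')-\alpha'P(z)\big). \]
We claim that for every $\nu$ and every $B\ge1$,
\begin{equation}\label{eqn:gram}
|\Gamma(\nu,\nu')|\lesssim B^{-\delta}\quad\text{for all but $O(B^{n+2})$ indices $\nu'\in\mathcal V$.}
\end{equation}
For $B\ge N$ this follows from the size of $\mathcal V$, so let $B<N$.
Since $v'-I\subset[-L,L]^n$, Lemma \ref{lem:corr} applies with $R=L$. It gives the bound in \eqref{eqn:gram} unless there is $1\le k\le B$ with
\[ \|k(\alpha-\alpha')\|<NL^{-2}<\frac1{qq'},\qquad\|k\alpha(v_i-v_i')\|<NL^{-1}<\frac1q\quad(1\le i\le n). \]
In that case $k(\alpha-\alpha')$ and $k\alpha(v_i-v_i')$ are integers. For a given $k$, this leaves at most $k$ choices of $\alpha'\in[0,1)$.
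It also determines each $v_i'\in[0,2N)$ modulo $q/(q,k)\ge N/k$, which leaves at most $2k$ choices of $v_i'$.
Summing over $k\le B$ proves \eqref{eqn:gram}.

Let $m=(n+3)/\delta$. Using $|\Gamma|\le1$ and \eqref{eqn:gram} with $B=2^l$, $l\ge 0$, we obtain
\[ \sup_{\nu}\sum_{\nu'}|\Gamma(\nu,\nu')|^m\lesssim\sum_{l\ge0}2^{l(n+2)}2^{-l\delta m}\lesssim1. \]
Hence $UU^*$ maps $\ell^1\to\ell^m$ and $\ell^{m'}\to\ell^\infty$ with norm $O(1)$, where $m'$ is the exponent dual to $m$.
By interpolation it maps $\ell^{(2m)'}\to\ell^{2m}$, and therefore $U$ maps $L^2(I)\to\ell^{2m}(\mathcal V)$ with norm $O(1)$.
Trivially, $U$ also maps $L^1(I)\to\ell^\infty(\mathcal V)$ with norm at most $1$.
Interpolation now gives the lemma for $p\le2$ with $r=mp'$. For $p>2$, H\"older's inequality gives it with $r=\max(2m,p)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:rational}]
Let $r$ be as in Lemma \ref{lem:HY}. Tile $\R^n$ by the $L\Z^n$-translates of $[0,L)^n$ and write $Q_y$ for the tile containing $y$.
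Define step functions on $\R^n$ by
\[ g_\nu=L^{-n}\sum_{y\in\Z^n}f(y)w_\nu(y)\mathbf 1_{Q_y},\quad(\nu\in\mathcal V). \]
On each tile, $g_\nu$ equals the average of $fw_\nu$ over the lattice points of that tile. Applying Lemma \ref{lem:HY} to every tile, we find
\begin{equation}\label{eqn:gnorm}
\Big\|\Big(\sum_{\nu\in\mathcal V}|g_\nu|^r\Big)^{1/r}\Big\|_{L^p(\R^n)}\lesssim\|f\|_{\ell^p(\Z^n)}.
\end{equation}

Let $Q$ be a tile, $x\in Q\cap\Z^n$ and $t\in Q$. For $\alpha=a/q\in\mathcal A_s$ we write $g_{\alpha,x}$ for $g_{\alpha,v}$ with $v\equiv x$ modulo $q$. Then
\[ T_{j,\alpha}f(x)-(K_j*g_{\alpha,x})(t)=\sum_{y\in\Z^n}f(y)w_{\alpha,x}(y)\,L^{-n}\int_{Q_y}\big(K_j(x-y)-K_j(t-u)\big)\,du. \]
If $j\ge3s$, then $L\le2^{j+1}$. By \eqref{eqn:Kj}, the integrand is $O(L2^{-j(n+1)})$ and vanishes unless $|x-y|\lesssim2^j$.
The right-hand side is thus $O(L2^{-j}Mf(x))$. Summing in $j\ge3s$, we get
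\begin{equation}\label{eqn:freeze}
\mathscr R_sf(x)\lesssim F(x,t)+N^{-1}Mf(x),\qquad F(x,t)=\Big(\sum_{\alpha\in\mathcal A_s}|Sg_{\alpha,x}(t)|^r\Big)^{1/r}.
\end{equation}

The gain comes from averaging in $x$ while $t$ is held fixed.
For $N\le q<2N$, a residue class in $\Z^n$ modulo $q$ has at most $(2L/N)^n$ points in $Q$. Since $p\le r$, H\"older's inequality gives
\[ L^{-n}\sum_{x\in Q\cap\Z^n}F(x,t)^p\le\Big(L^{-n}\sum_{x\in Q\cap\Z^n}F(x,t)^r\Big)^{p/r}\lesssim\Big(N^{-n}\sum_{\nu\in\mathcal V}|Sg_\nu(t)|^r\Big)^{p/r}. \]
Raise \eqref{eqn:freeze} to the power $p$, sum over $x\in Q\cap\Z^n$, average over $t\in Q$, and finally sum over all tiles. The result is
\[ \|\mathscr R_sf\|_{\ell^p(\Z^n)}\lesssim N^{-n/r}\Big\|\Big(\sum_{\nu\in\mathcal V}|Sg_\nu|^r\Big)^{1/r}\Big\|_{L^p(\R^n)}+N^{-1}\|Mf\|_{\ell^p(\Z^n)}. \]
By Proposition \ref{prop:vv} and \eqref{eqn:gnorm}, this is $\lesssim(N^{-n/r}+N^{-1})\|f\|_{\ell^p(\Z^n)}$.
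\end{proof}

\section{Parameters of large height: Proof of Proposition \ref{prop:single}}\label{sec:TTstar}
We need a version of a classical counting lemma of Vinogradov.

\begin{lem}\label{lem:count}
Let $\theta\in\R$, $H>0$, $B\ge1$ and $j\ge0$. Let $E$ be the set of integers $u$ with $|u|\le2^{j+2}$ such that, for some $0\le i\le j$,
\[ H_i(\theta)\ge H\quad\text{and}\quad\|\theta u\|\le B2^{(1-D)i}. \]
Then $|E|\lesssim BH^{-1/D}2^j$.
\end{lem}

\begin{proof}
We may assume that $H\ge1$ and that $E$ is non-empty. Let $i$ be the least scale with $H_i(\theta)\ge H$ and put $R=2^i$.
Then $H^{1/D}\le R\le2^j$, and every $u\in E$ satisfies $\|\theta u\|\le\varepsilon$, where $\varepsilon=BR^{1-D}\le B/R$.
By Dirichlet's theorem there is a reduced fraction $a/q$ with
\[ 1\le q\le R^D/H,\qquad|q\theta-a|<H/R^D\le1/q. \]
Since $H_i(\theta)\ge H$, we must have $q\ge H$.
For integers $0<|u|\le q/2$ we have $\|\theta u\|\ge1/q-|u|/q^2\ge1/(2q)$.
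So as $u$ runs over the integers in an interval of length $q/2$, the points $\theta u$ are $1/(2q)$-separated modulo $1$,
and the interval contains $O(1+q\varepsilon)$ elements of $E$. Therefore
\[ |E|\lesssim\Big(1+\frac{2^j}q\Big)(1+q\varepsilon)\le1+\frac{BR}H+\frac{2^j}H+\frac{B2^j}R\lesssim BH^{-1/D}2^j. \qedhere \]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:single}]
Put $N=2^s$ and $B=N^{1/(4D)}$. Let $X\subset\Z^n$ be finite, and for each $x\in X$ choose $j(x)$ and $\lambda(x)$ with $H_{j(x)}(\lambda(x))\ge N$.
It suffices to bound the linear operator
\[ Tf(x)=\mathbf 1_X(x)\,T_{j(x),\lambda(x)}f(x) \]
uniformly in these choices. By \eqref{eqn:triv}, $T$ has norm $O(1)$ on $\ell^p$ for every $1<p<\infty$.
By interpolation, we only need to prove that $\|TT^*\|_{\ell^2\to\ell^2}\lesssim B^{-\delta}$.

Let $G$ be the kernel of $TT^*$. Fix $x\in X$ and write $j=j(x)$, $\lambda=\lambda(x)$.
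Consider the set $X_x$ of those $x'\in X$ with $j(x')\le j$. For $x'\in X_x$ write $j'=j(x')$, $\lambda'=\lambda(x')$ and $h=x-x'$. Then
\[ G(x,x')=\sum_{z\in\Z^n}K_j(z+h)\overline{K_{j'}(z)}\,e\big(\lambda P(z+h)-\lambda'P(z)\big). \]
This is $O(2^{-jn})$ and vanishes unless $|h|\le2^{j+2}$.
By \eqref{eqn:Kj}, Lemma \ref{lem:corr} applies with $R=2^{j'}$ and $\varphi(z)=2^{(j+j')n}K_j(z+h)\overline{K_{j'}(z)}$.
It gives $|G(x,x')|\lesssim B^{-\delta}2^{-jn}$, unless there is $1\le k\le B$ with
\begin{equation}\label{eqn:exc}
\|k(\lambda-\lambda')\|\le B2^{-Dj'}\quad\text{and}\quad\|k\lambda h_1\|\le B2^{(1-D)j'}.
\end{equation}

Call $x'\in X_x$ exceptional if $|h|\le 2^{j+2}$ and such a $k$ exists.
In that case, let $q$ attain the minimum in the definition of $H'=H_{j'}(k\lambda)$. Then $kq\le BH'$ and
\[ 2^{Dj'}\|kq\lambda'\|\le2^{Dj'}\|qk\lambda\|+q\,2^{Dj'}\|k(\lambda-\lambda')\|\le2BH'. \]
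It follows that $N\le H_{j'}(\lambda')\le2BH_{j'}(k\lambda)$.
Together with \eqref{eqn:exc}, this shows that $h_1$ belongs to the set $E$ of Lemma \ref{lem:count} with $\theta=k\lambda$ and $H=N/(2B)$.
That set depends on $x$ and $k$, but not on $x'$. Summing over $k\le B$ and $h_2,\dots,h_n$, we see that the number of exceptional $x'$ is
\[ \lesssim B^2(B/N)^{1/D}2^{jn}\le B^3N^{-1/D}2^{jn}=B^{-1}2^{jn}. \]

Since $\delta\le1/3$, we conclude that $\sum_{x'\in X_x}|G(x,x')|^3\lesssim B^{-3\delta}2^{-2jn}$.
For $g\in\ell^2(\Z^n)$, H\"older's inequality on the ball $|x-x'|\le2^{j+2}$ then yields
\[ \sum_{x'\in X_x}|G(x,x')||g(x')|\lesssim B^{-\delta}\big(M(|g|^{3/2})(x)\big)^{2/3}. \]
Finally, $|G|$ is symmetric and $M$ is bounded on $\ell^{4/3}$, so
\[ |\langle TT^*g,g\rangle|\le2\sum_{x\in X}|g(x)|\sum_{x'\in X_x}|G(x,x')||g(x')|\lesssim B^{-\delta}\|g\|_{\ell^2(\Z^n)}^2. \qedhere \]
\end{proof}

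\end{document}
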